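# A short proof that twisted convolution with conic support has no zero divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin recently proved that the tempered distributions on $\mathbb R^{2n}$ whose supports satisfy a common strict cone condition form an algebra without zero divisors under twisted convolution. We give a short self-contained proof. It rests on the inequality $\|\widehat c\|_\infty^2\le 2\|c\star c\|_1$ for test functions of small support, and it uses no Weyl calculus. The same argument removes the hypothesis of temperedness and gives the Titchmarsh–Lions theorem of supports for twisted convolution.

## 1. Introduction

Let $d=2n$, and let $\sigma((s,t),(s',t'))=s\cdot t'-t\cdot s'$ be the symplectic form on $\mathbb R^d$. Fix $e\in\mathbb R^d$ and $\eta>0$. Call a set $K\subset\mathbb R^d$ *admissible* if there is $M\ge0$ such that
$$e\cdot x\ge\eta|x|-M\qquad(x\in K).$$
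Let $\mathcal A$ be the space of distributions with admissible support, and let $\mathcal C_{e,\eta}=\mathcal A\cap\mathcal S'(\mathbb R^d)$.

If $K$ and $K'$ are admissible, adding their two inequalities gives a constant $C$ with
$$|x|+|y|\le C(1+|x+y|)\qquad(x\in K,\ y\in K').\tag{1}$$
Hence the *twisted convolution* of $U,V\in\mathcal A$ can be defined, as in [LM, Q], by
$$\langle U\star V,\varphi\rangle=\big\langle U(x)\otimes V(y),\ \chi(x,y)\,e^{i\sigma(x,y)}\varphi(x+y)\big\rangle,\qquad\varphi\in C_c^\infty(\mathbb R^d).\tag{2}$$
Here $\chi$ is any test function equal to $1$ near the compact set of pairs $(x,y)\in\operatorname{supp}U\times\operatorname{supp}V$ with $x+y\in\operatorname{supp}\varphi$.

**Theorem 1** (Qin [Q, Theorem 1.4]). *For every $e\in\mathbb R^{2n}$ and $\eta>0$, twisted convolution makes $\mathcal C_{e,\eta}$ a unital associative complex algebra with no zero divisors.*

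### Previous work

For ordinary convolution, the corresponding results are due to Titchmarsh [Ti] and Lions [L]. Garncarek [G] excluded zero divisors among compactly supported measures on a class of Lie groups that includes the Heisenberg group. That does not settle the twisted case, in which a central frequency is fixed. Qin proved Theorem 1 and deduced from it Levene's conjecture that the parabolic algebra has no zero divisors, as well as a zero-product theorem for Toeplitz operators. We do not repeat those deductions.

To our knowledge, Qin's is the only earlier proof of Theorem 1. Besides the construction of the algebra, it has two parts.

* **Smooth squares are nonzero** [Q, §§2.2–2.3]. Suitably normalized exponential multiples of a test function, and their tensor squares, are shown to converge to point masses. This uses growth asymptotics for Fourier transforms, the Arzelà–Ascoli theorem and the structure of distributions supported at a point. A separation and perturbation argument then gives a convex hull identity, which is applied to a truncation.
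* **Reduction to a smooth square** [Q, §§3.2–3.3]. A nonzero smooth element $V\star g\star U$ is constructed through the Weyl calculus of tempered distributions. This uses the kernel theorem, composition formulas for unbounded Weyl maps, limits of truncated products and the approximation of a rank-one operator.

### What is new

We keep Qin's two-part plan and replace the proofs of both parts. The first part becomes one elementary inequality (Lemma 3), followed by Parseval's formula (Lemma 4). The second becomes the observation that $a\mapsto(g\star\delta_a\star f)(a)$ is an ordinary Fourier transform. No Weyl operators, weak limits or subsequences occur.

The proof shows that the larger algebra $\mathcal A$ has no zero divisors. A few more lines give the following sharper result, where $v(U)=\inf\{e\cdot x:x\in\operatorname{supp}U\}$.

**Theorem 2.** *For nonzero $U,V\in\mathcal A$ we have $v(U\star V)=v(U)+v(V)$. In particular, all nonzero compactly supported distributions $U,V$ satisfy*
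$$\operatorname{conv}\operatorname{supp}(U\star V)=\operatorname{conv}\operatorname{supp}U+\operatorname{conv}\operatorname{supp}V .$$

Qin obtains the last identity in the case $U=V\in C_c^\infty$ [Q, Lemma 2.2].

### Borrowed ideas and prerequisites

From [Q] we also take the ideas of truncating, of applying exponential weights at an exposed point $p$ of the support, where $\sigma(p,p)=0$, and of measuring size by $\|\widehat c\|_\infty$. Section 2 is a streamlined version of the routine construction in [Q, §3.1]. The reduction of Titchmarsh's theorem to squares goes back to Mikusiński and Ryll-Nardzewski; see [M]. The dilation in Lemma 3 is the standard device from the proof of Wiener's Tauberian theorem; compare [R, Lemma 9.2].

We use no result from [Q], and we do not use the Titchmarsh–Lions theorem. Apart from Fourier inversion and Parseval's formula, with $\widehat c(\tau)=\int c(x)e^{-ix\cdot\tau}dx$, we need only the following textbook facts.

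* The tensor product $U\otimes V$ has support $\operatorname{supp}U\times\operatorname{supp}V$ and can be evaluated as an iterated pairing in either order ("Fubini") [H, §5.1]. It is tempered if $U$ and $V$ are [Tr, Chapter 51].
* If $\Phi(x,z)$ is smooth and its $x$-support stays in a fixed compact set when $z$ is bounded, then $z\mapsto\langle U,\Phi(\cdot,z)\rangle$ is smooth [H, Theorem 2.1.3].

## 2. The algebra

Bounded sets are admissible. So are subsets, closures, finite unions and sums of admissible sets.

A *cutoff* for an admissible set $K$ is a smooth function that equals $1$ near $K$, has admissible support, and is bounded together with each of its derivatives. To obtain one, convolve the indicator function of $K+B(0,2)$ with a test function of integral $1$ supported in $B(0,1)$. Write $\rho_U$ for any cutoff for $\operatorname{supp}U$.

For $U,V\in\mathcal A$ we have
$$\langle U\star V,\varphi\rangle=\langle U\otimes V,J\varphi\rangle,\qquad J\varphi(x,y)=\rho_U(x)\rho_V(y)e^{i\sigma(x,y)}\varphi(x+y).\tag{3}$$
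Indeed, by (1), $J$ maps $C_c^\infty(\mathbb R^d)$ continuously into $C_c^\infty(\mathbb R^{2d})$, and $J\varphi$ agrees with the test function in (2) near $\operatorname{supp}(U\otimes V)$. Thus $U\star V$ is a distribution. If $\operatorname{supp}\varphi$ misses $\operatorname{supp}U+\operatorname{supp}V$, we may take $\chi=0$ in (2). Hence
$$\operatorname{supp}(U\star V)\subset\overline{\operatorname{supp}U+\operatorname{supp}V},\tag{4}$$
and $U\star V\in\mathcal A$. Formula (3), with common cutoffs for the distributions involved, shows that $\star$ is bilinear and that $\delta_0$ is a two-sided unit.

**Associativity.** Let $U,V,W\in\mathcal A$. By (4), we can choose $\rho_{U\star V}$ equal to $1$ on $\operatorname{supp}\rho_U+\operatorname{supp}\rho_V$. Then $\rho_{U\star V}(x+y)\rho_U(x)\rho_V(y)=\rho_U(x)\rho_V(y)$. Applying (3) twice, with Fubini, shows that $\langle(U\star V)\star W,\varphi\rangle$ equals
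$$\big\langle U\otimes V\otimes W,\ \rho_U(x)\rho_V(y)\rho_W(z)\,e^{i[\sigma(x,y)+\sigma(x+y,z)]}\varphi(x+y+z)\big\rangle .$$
The test function here has compact support, by two applications of (1). In the same way, $U\star(V\star W)$ gives this expression with the phase $\sigma(y,z)+\sigma(x,y+z)$. The two phases are equal by bilinearity.

**Temperedness.** The derivatives of order $k$ of $e^{i\sigma(x,y)}$ are $O((1+|x|+|y|)^k)$. So Leibniz' rule and (1), applied to the supports of the cutoffs, give
$$(1+|x|+|y|)^N|\partial^\alpha J\varphi(x,y)|\le C_{N,\alpha}\max_{|\beta|\le|\alpha|}\sup_z\,(1+|z|)^{N+|\alpha|}|\partial^\beta\varphi(z)| .$$
Thus $J:\mathcal S(\mathbb R^d)\to\mathcal S(\mathbb R^{2d})$ is continuous, and by (3) the product of tempered factors is tempered. We have shown that $\mathcal A$ is a unital associative algebra and that $\mathcal C_{e,\eta}$ is a unital subalgebra.

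**Smooth factors.** If $U,f\in\mathcal A$ and $f$ is smooth, then $U\star f$ and $f\star U$ are the smooth functions
$$\begin{aligned}(U\star f)(z)&=\big\langle U(x),\ \rho_U(x)\,e^{i\sigma(x,z)}f(z-x)\big\rangle,\\ (f\star U)(z)&=\big\langle U(x),\ \rho_U(x)\,e^{-i\sigma(x,z)}f(z-x)\big\rangle.\end{aligned}\tag{5}$$
The right sides are smooth because, by (1), the $x$-supports stay bounded when $z$ does. To obtain (5) from (3), substitute $z=x+y$ in the integral against $f$, use that $\sigma$ is alternating, and apply Fubini. In particular, for smooth $f,g\in\mathcal A$ we recover the usual formula
$$(g\star f)(z)=\int g(x)f(z-x)e^{i\sigma(x,z-x)}\,dx.\tag{6}$$

## 3. There are no zero divisors

The first lemma says that a twisted square of small support is close to an ordinary square.

**Lemma 3.** *Every $p\in\mathbb R^d$ is the centre of an open ball $B$ such that*
$$\|\widehat c\|_\infty^2\le2\|c\star c\|_1\qquad\text{for all }c\in C_c^\infty(B).$$

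*Proof.* Fix $\theta\in C_c^\infty(\mathbb R^{2d})$ with $\theta(u,w)=1$ for $|u|,|w|\le1$. Since $\sigma(p,p)=0$, the functions
$$k_r(u,w)=\theta(u,w)\big(e^{i\sigma(p+ru,\,p+rw)}-1\big)$$
tend to $0$ in $C_c^\infty(\mathbb R^{2d})$ as $r\to0$. So we can fix $r>0$ such that the inverse Fourier transform of $k_r$ has $L^1$ norm at most $\frac12$. This norm is unchanged when $k_r$ is translated or dilated. Put $B=B(p,r)$. Fourier inversion for $k_r\big(\frac{x-p}r,\frac{y-p}r\big)$ gives a function $m$ with $\|m\|_1\le\frac12$ and
$$e^{i\sigma(x,y)}=1+\iint m(\xi,\zeta)\,e^{-i(x\cdot\xi+y\cdot\zeta)}\,d\xi\,d\zeta\qquad(x,y\in B).$$
Multiply by $c(x)c(y)e^{-i(x+y)\cdot\tau}$ and integrate in $x$ and $y$. By (6),
$$\widehat{c\star c}\,(\tau)=\widehat c(\tau)^2+\iint m(\xi,\zeta)\,\widehat c(\tau+\xi)\,\widehat c(\tau+\zeta)\,d\xi\,d\zeta .$$
Hence $|\widehat c(\tau)|^2\le\|c\star c\|_1+\frac12\|\widehat c\|_\infty^2$. Take the supremum over $\tau$. ∎

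For $0<\varepsilon<\eta$ put
$$\psi_\varepsilon(x)=e\cdot x-\varepsilon\sqrt{1+|x|^2}.$$
This function is strictly concave. On a nonempty closed admissible set $K$ it is at least $(\eta-\varepsilon)|x|-M-\varepsilon$. So its sublevel sets in $K$ are compact, and it attains a minimum on $K$. For Theorem 1 a single value, say $\varepsilon=\eta/2$, is enough.

**Lemma 4.** *If $h\in\mathcal A$ is smooth and nonzero, then $h\star h\ne0$. More precisely, if $p$ minimizes $\psi_\varepsilon$ on $K=\operatorname{supp}h$, then $2p\in\operatorname{supp}(h\star h)$.*

*Proof.* Suppose that $h\star h$ vanishes near $2p$. Take the ball $B$ of Lemma 3, and shrink it so that $h\star h=0$ on $B+B$.

*Truncation.* Let $L(x)=\nabla\psi_\varepsilon(p)\cdot(x-p)$. By strict concavity,
$$L(x)>\psi_\varepsilon(x)-\psi_\varepsilon(p)\ge0\qquad(x\in K\setminus\{p\}).$$
So the sets $K\cap\{L\le2t\}$ are compact and decrease to $\{p\}$ as $t\downarrow0$. Fix $t>0$ for which this set lies in $B$. Choose $\kappa\in C_c^\infty(B)$ equal to $1$ on it, and put $c=\kappa h$. Then $c=h$ on $\{L\le 2t\}$.

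Suppose that $L(z/2)\le t$. If $x$ and $z-x$ lie in $K$, then $L(x)$ and $L(z-x)$ are nonnegative with sum $2L(z/2)\le2t$, so $\kappa(x)=\kappa(z-x)=1$. Thus $(c\star c)(z)=(h\star h)(z)$ by (6). The right side is zero if $z\in B+B$, and the left side is zero otherwise. Therefore
$$(c\star c)(z)=0\quad\text{whenever }L(z/2)\le t.\tag{7}$$

*Exponential weights.* For $R\ge0$ put $c_R=e^{R(t-L)}c\in C_c^\infty(B)$. By (6),
$$(c_R\star c_R)(z)=e^{2R(t-L(z/2))}(c\star c)(z).$$
So (7) gives $\|c_R\star c_R\|_1\le\|c\star c\|_1$, and Lemma 3 gives $\|\widehat{c_R}\|_\infty^2\le2\|c\star c\|_1$. By Parseval's formula,
$$\int e^{R(t-L)}|c|^2\,dx=(2\pi)^{-d}\int\widehat{c_R}\,\overline{\widehat c}\,d\tau\le(2\pi)^{-d}\big(2\|c\star c\|_1\big)^{1/2}\|\widehat c\|_1 .$$
The right side is independent of $R$. Letting $R\to\infty$ shows that $c=0$, and hence $h=0$, on the open set $\{L<t\}$. This set contains $p\in\operatorname{supp}h$, a contradiction. ∎

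**Proof of Theorem 1.** By Section 2, it remains to show that $U\star V\ne0$ for nonzero $U,V\in\mathcal A$. Choose test functions $\varphi_1,\varphi_2$ with $\langle U,\varphi_1(-\,\cdot)\rangle\ne0$ and $\langle V,\varphi_2(-\,\cdot)\rangle\ne0$. By (5),
$$f=\varphi_1\star U\qquad\text{and}\qquad g=V\star\varphi_2$$
are smooth elements of $\mathcal A$ with $f(0)\ne0$ and $g(0)\ne0$.

For $a\in\mathbb R^d$, (5) gives $(\delta_a\star f)(z)=e^{i\sigma(a,z)}f(z-a)$. Hence $h_a=g\star\delta_a\star f$ is a smooth element of $\mathcal A$, and by (6),
$$h_a(a)=\int g(x)f(-x)\,e^{2i\sigma(x,a)}\,dx .$$
The function $g(x)f(-x)$ is smooth, has compact support by (1), and is nonzero at $0$. Since $\sigma$ is nondegenerate, the integral runs through all values of its Fourier transform as $a$ varies. So we can fix $a$ with $h_a(a)\ne0$. By Lemma 4 and associativity,
$$0\ne h_a\star h_a=g\star\delta_a\star\varphi_1\star(U\star V)\star\varphi_2\star\delta_a\star f.\tag{8}$$
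Therefore $U\star V\ne0$. ∎

## 4. Supplement: the theorem of supports

**Proof of Theorem 2.** The function $v$ is finite on $\mathcal A\setminus\{0\}$. By (4) it is superadditive: $v(S\star T)\ge v(S)+v(T)$. We must prove the reverse inequality for $U,V$.

Let $\gamma>0$. The open set $\{x:e\cdot x<v(U)+\gamma\}$ meets $\operatorname{supp}U$. In the preceding proof we may therefore take $\varphi_1(-\,\cdot)$ supported in this set, and choose $\varphi_2$ similarly for $V$. Then
$$v(\varphi_1)\ge-v(U)-\gamma,\qquad v(\varphi_2)\ge-v(V)-\gamma,\qquad v(f)\ge-\gamma,\qquad v(g)\ge-\gamma .$$
Fix $a$ with $h_a(a)\ne0$, as before. Superadditivity applied to (8) gives
$$v(h_a\star h_a)\ge2\,e\cdot a+v(U\star V)-v(U)-v(V)-4\gamma.\tag{9}$$

For $0<\varepsilon\le\eta/2$, let $p_\varepsilon$ minimize $\psi_\varepsilon$ on $\operatorname{supp}h_a$. This support contains $a$, so
$$\psi_{\eta/2}(p_\varepsilon)\le\psi_\varepsilon(p_\varepsilon)\le\psi_\varepsilon(a)\le e\cdot a .$$
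In particular, the points $p_\varepsilon$ stay bounded. By Lemma 4,
$$v(h_a\star h_a)\le2\,e\cdot p_\varepsilon\le2\,e\cdot a+2\varepsilon\sqrt{1+|p_\varepsilon|^2}.$$
Letting $\varepsilon\to0$ gives $v(h_a\star h_a)\le2\,e\cdot a$. With (9), this yields $v(U\star V)\le v(U)+v(V)+4\gamma$. Since $\gamma$ was arbitrary, the first assertion follows.

Compactly supported distributions lie in $\mathcal A$ for every $e$, and their product (2) does not depend on $e$. So every linear functional has the same minimum on the two compact convex sets $\operatorname{conv}\operatorname{supp}(U\star V)$ and $\operatorname{conv}\operatorname{supp}U+\operatorname{conv}\operatorname{supp}V$. Hence these sets are equal. ∎
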